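\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\evt}[1]{\langle #1\rangle_{\mathrm{tr}}}
\newcommand{\evc}[1]{\langle #1\rangle_{\mathrm{CL}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Complex Langevin approach to Bose-Einstein condensates with rigorous error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex Langevin (CL) simulations evaluate the coherent-state path integral of a Bose gas at particle numbers that are hard to reach otherwise. So far, trust in their results rests on benchmarks and numerical diagnostics, since the process can run away or converge to a wrong answer. Here we construct a CL process for the homogeneous one-component lattice gas in two or more dimensions, and prove that it is stable and accurate in the dilute, gapless condensed regime. No symmetry-breaking field or stabilizing force is used. Fix temperature, chemical potential and hopping, and let the density $\rho$ per site be large. For any sufficiently large $\ell\le\rho^{1/20}$ and any space-time lattice of at most $\e^{\ell}$ points, the process has no runaway up to Langevin time $\e^{\ell^2}$, except with probability $\e^{-\ell^2}$. It equilibrates within a time $6\ell$ and gives correlation functions at all distances with a bias below $\e^{-2\ell}$. CL is thus correct beyond every order in the gas parameter, on lattices of stretched-exponential size. The proof uses the Lee-Yang property of the complex weight to single out the physical solution of the Schwinger-Dyson equations.
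\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

The coherent-state path integral is a natural starting point for computing thermal properties of a Bose-Einstein condensate, because its number of variables does not depend on the number of atoms. Its weight is complex, however, which rules out importance sampling. World-line methods \cite{Ceperley} have no such sign problem, but they must follow every particle.

The complex Langevin (CL) method \cite{ParisiKlauder} replaces the complex weight by a stochastic process in a complexified field space. After first applications to non-relativistic bosons \cite{Hayata,Delaney,Attanasio}, Heinen and Gasenzer \cite{HG} tested it systematically on the three-dimensional gas. For gas parameters $\eta\sim10^{-3}$ they found agreement with Hartree-Fock and Bogoliubov theory. At $\eta\sim10^{-2}$ they met runaway trajectories, and they left the range of validity of the method open. Two-dimensional, trapped and dipolar gases have been simulated since \cite{HG2,Thesis}. The strongest guarantee for these simulations that we know of is due to Kiely, McGarrigle and Fredrickson \cite{Kiely}, whose discretization makes the linear part of the drift stable for every imaginary-time step. That result does not address nonlinear instabilities or the correctness of the averages.

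General criteria for correctness are available \cite{ASS,Nagata,MSS}, see Ref.~\cite{Mandl} for a recent comparison. They refer to the distribution that the process generates, which is not known in advance. The necessary and sufficient conditions of Ref.~\cite{MSS} involve infinitely many observables and serve mainly to detect wrong results. The distribution has been analyzed for one-variable models \cite{AGS} and, in a mean-field approximation, for the relativistic Bose gas \cite{Aarts}. We are not aware of a proof that CL reproduces the correlation functions of an interacting condensate.

In this work we give such a proof for the homogeneous one-component gas of Ref.~\cite{HG}, deep in the condensed phase. To this end we modify the process: the static phase is factored out at each site, and the Bogoliubov propagator is used as a kernel. We bound the probability of runaways, the equilibration time, the bias and the statistical error, with conditions that involve the volume and the number of time slices only through their logarithms. All results are analytical.

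%=====================================================================
\section{The complex Langevin method}

Consider a weight $\e^{-\rho\mathcal S(u)}$ with a holomorphic action, and a constant symmetric matrix $K=\Sigma\Sigma^T$, the kernel \cite{Batrouni,Kernels}. The CL equation for the complex vector $u$ is
\begin{align}
\dd u=-K\nabla\mathcal S(u)\,\dd\vartheta+\sqrt{2/\rho}\;\Sigma\,\dd Z\,,
\label{eq:CL}
\end{align}
where $\vartheta$ is the Langevin time and $Z$ is a real standard Wiener process. By It\^o's formula, its generator acts on holomorphic functions as
\begin{align}
\mathcal Lf=\rho^{-1}\e^{\rho\mathcal S}\,\nabla\cdot\big(\e^{-\rho\mathcal S}K\nabla f\big)\,.
\label{eq:gen}
\end{align}
Formally, the path integral and the stationary process both obey the Schwinger-Dyson equations $\ev{\mathcal Lf}=0$. This does not prove that they agree. The process may reach infinity or a pole of the drift \cite{ASS}, and the equations have further solutions that belong to other integration cycles \cite{SalcedoSeiler}.

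We will show that, for both the process and the path integral, high moments of the fluctuations about the condensate are small. At weak coupling the Schwinger-Dyson equations have essentially one such solution, a principle familiar from matrix models \cite{Guionnet}. The main difficulty is the moment bound for the path integral. Taking the modulus of the weight loses a factor exponential in the volume, and a direct treatment leads to the large-field problem of constructive field theory \cite{BFKT}. We use the location of the zeros of the weight instead. That a Lee-Yang property bounds high moments by low ones is Newman's idea \cite{Newman}, developed for ferromagnets with positive weights. The low moments are then controlled by continuity in the coupling, in the manner of Ref.~\cite{BFS}.

%=====================================================================
\section{Complex-Langevin dynamics of a thermal dilute condensate}

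\subsection{The dilute lattice Bose gas}

We work on a periodic cubic lattice of unit spacing with $V=L^d$ sites, $d\ge2$, $L\ge3$. The grand-canonical Hamiltonian is
\begin{align}
\hat H=\sum_x\Big[\hat\psi_x^\dagger(-J\Delta-\mu)\hat\psi_x+\frac g2\,\hat n_x(\hat n_x-1)\Big]\,,
\end{align}
where $\Delta$ is the nearest-neighbor Laplacian, so that the dispersion is $E_p=4J\sum_i\sin^2(p_i/2)$. The parameters $J,\mu>0$ and the inverse temperature $\beta$ are arbitrary but fixed, and $g>0$ is small.

We use $N_\tau\ge2$ time slices of width $a=\beta/N_\tau\le\min\{1/\mu,1/(8dJ)\}$ and define
\begin{align}
\Omega=VN_\tau\,,\quad P=1+aJ\Delta\,,\quad \lambda=a\mu\,,\quad b=\frac{\lambda}{1+\lambda}\,,\quad \nu=\frac1{ag}\,,\quad \rho=b\nu=\frac{\mu}{g(1+\lambda)}\,.
\end{align}
The matrix $P$ has non-negative entries, unit row sums and eigenvalues in $[1/2,1]$. The number $\rho$ is the mean-field density. In $d=3$ the gas parameter is $\eta=(g\rho/8\pi J)^{3/2}/\rho$, so large $\rho$ is the dilute limit at fixed healing length and thermal wave length.

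The usual lattice weight \cite{HG} contains factors $\exp[-ag(\psi^*_{t+1}\psi_t)^2/2]$. These grow without bound when consecutive fields differ in phase by $\pi/2$, so the integral does not converge absolutely. We therefore replace $\exp(z-agz^2/2)$ by the polynomial
\begin{align}
F(z)=(1+z/\nu)^{\lfloor\nu\rfloor}(1+\{\nu\}z/\nu)=\exp\big[z-agz^2/2+\mathcal O(a^2)\big]\,,
\end{align}
where $\{\nu\}$ is the fractional part of $\nu$. The transfer operator $\hat T$ is defined by its matrix elements between unnormalized coherent states, $\langle\psi'|\hat T|\psi\rangle=\prod_xF\big((1+\lambda)\psi_x'^*(P\psi)_x\big)$. With $\psi=\sqrt\rho\,\phi$, the weight representing $\mathrm{Tr}\,\hat T^{N_\tau}$ is
\begin{align}
W=\prod_{t,x}\e^{-\rho\bar\phi_{t,x}\phi_{t,x}}\,(1+\lambda Y_{t,x})^{\lfloor\nu\rfloor}(1+\{\nu\}\lambda Y_{t,x})\,,\qquad Y_{t,x}=\bar\phi_{t+1,x}(P\phi_t)_x\,.
\label{eq:W}
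\end{align}
It is integrated over $\bar\phi=\phi^*$, with $t$ periodic. Its action agrees with the usual one to first order in $a$. The limit $N_\tau\to\infty$ is controlled in App.~\ref{app:disc}.

\subsection{Observables}

We write $\ev\cdot$ for the normalized average with weight $W$. The normalization is positive, since the polynomial part of $W$ has non-negative coefficients. By U(1) symmetry it suffices to consider the \emph{invariant monomials}
\begin{align}
M=\bar\phi_{v_1}\cdots\bar\phi_{v_m}\,\phi_{v_1'}\cdots\phi_{v_m'}\,,
\end{align}
where the $v$'s are arbitrary space-time points. We call $m$ the rank of $M$. The rank of an invariant polynomial is the largest rank of its monomials. Fields on one time slice represent anti-normally ordered operators. For example, the occupation number of mode $p$ is $\rho\sum_x\e^{\ii px}\ev{\bar\phi_{t,x}\phi_{t,0}}-1$.

\subsection{Implementation of the CL process}

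From now on $\phi$ and $\bar\phi$ are independent complex fields. We parametrize them by $u=(u_{t,x},\bar u_{t,x})\in\mathbb C^{2\Omega}$ as
\begin{align}
\phi_{t,x}&=\e^{\chi_x}(1+w_{t,x})\,,& w_{t,x}&=u_{t,x}-\chi_x\,,& \chi_x&=\frac1{2N_\tau}\sum_t(u_{t,x}-\bar u_{t,x})\,,\nonumber\\
\bar\phi_{t,x}&=\e^{-\chi_x}(1+\bar w_{t,x})\,,& \bar w_{t,x}&=\bar u_{t,x}+\chi_x\,,& s_x&=\frac1{2N_\tau}\sum_t(w_{t,x}+\bar w_{t,x})\,.
\label{eq:coord}
\end{align}
The time averages of $\phi$ and $\bar\phi$ are $\e^{\pm\chi}(1+s)$. Thus only the static mode is written in polar form, with phase $-\ii\chi$, in the spirit of Popov's treatment of slow modes \cite{Popov}. See Ref.~\cite{AartsEff} for changes of variables in CL. The factors $\e^{\pm\chi}$ from the other Matsubara modes cancel in the Jacobian, which is $\prod_x(1+s_x)$. The action to be used in Eq.~\eqref{eq:CL} is therefore
\begin{align}
\mathcal S(u)=-\rho^{-1}\ln\Big[W\prod_x(1+s_x)\Big]\,.
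\end{align}

The leading part of $\mathcal S$ is $\sum_{t,x}\{\bar\phi\phi-b^{-1}\ln[1+b(Y-1)]\}$, which is stationary at $\phi=\bar\phi=1$. Since $\phi=1+u+\mathcal O(u^2)$, its quadratic term is the Bogoliubov action
\begin{align}
\tfrac12u\cdot Au=\sum_{t,x}\Big[\bar u_tu_t-\bar u_{t+1}Pu_t+\frac b2(\bar u_{t+1}+Pu_t)^2\Big]\,.
\label{eq:A}
\end{align}
We choose $K=A^{-1}$, with $K=0$ on the zero mode of $A$, the global phase. On modes $\e^{\ii\omega t+\ii px}$ with $(\omega,p)\ne0$, and with $P=1-aE_p$,
\begin{align}
K=\frac1{\mathcal Q}\begin{pmatrix}-b&1-(1-b)P\e^{\ii\omega}\\1-(1-b)P\e^{-\ii\omega}&-bP^2\end{pmatrix},\qquad
\mathcal Q=aE_p(aE_p+2bP)+(1-b)P\,|1-\e^{\ii\omega}|^2\,.
\label{eq:K}
\end{align}
To define the noise, let the operator $\mathsf N$ multiply modes with $\omega\neq0$ by $|1-\e^{\ii\omega}|^{-1/2}$, the $s$ modes by $a^{-1/2}$, the $\chi$ modes with $p\ne0$ by $(aE_p)^{-1/2}$, and the global phase by $0$. Write $K=\mathsf N\tilde K\mathsf N$, with $\tilde K=0$ on the global phase, and set
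\begin{align}
\Sigma\,\dd Z=\tfrac12\mathsf N\big[(1+\tilde K)\,\dd Z_1+\ii(1-\tilde K)\,\dd Z_2\big]\,.
\label{eq:noise}
\end{align}
Then $\Sigma\Sigma^T=K$. We start the process at $u=0$. It stays in the subspace $\sum_x\chi_x=0$, where $KAu=u$.

At the Gaussian level all modes now relax at unit rate. In the process of Ref.~\cite{HG} the static phase relaxes at the rate $2aE_p$, so its slowest mode needs a time of order $N_\tau L^2$.

\subsection{Error bounds}

Denote by $\overline M$ the average of $M(u(\vartheta))$ over a Langevin-time interval of length $\Theta$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $d\ge2$, $J,\mu,\beta>0$ and a maximal rank $m_0$. There are constants $\ell_0$ and $C$ such that the following holds for every integer $\ell\ge\ell_0$, whenever}
\begin{align}
VN_\tau\le\e^\ell\qquad\text{and}\qquad\rho\ge\ell^{20}\,.
\label{eq:regime}
\end{align}
\emph{(i) On an event $\mathcal G$ of probability at least $1-\e^{-\ell^2}$, the process \eqref{eq:CL} exists and satisfies $\|u(\vartheta)\|_\infty\le2\ell^{-8}$ for all $\vartheta\le\e^{\ell^2}$.}

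\noindent\emph{(ii) For every invariant monomial $M$ of rank at most $m_0$, and every averaging interval inside $[6\ell,\e^{\ell^2}]$,}
\begin{align}
\big|\mathbb E[\overline M\,|\,\mathcal G]-\ev M\big|\le\e^{-2\ell}\,.
\end{align}
\emph{(iii) For the same $M$ and intervals, and every $z>0$,}
\begin{align}
\mathbb P\Big(\mathcal G\ \text{and}\ |\overline M-\ev M|>\e^{-2\ell}+Cz\sqrt{\ell/(\rho\Theta)}\Big)\le4\e^{-z^2}\,.
\end{align}

With $\ell=\lfloor\rho^{1/20}\rfloor$ the bias is smaller than any power of $1/\rho$, whereas the Bogoliubov correction to $\ev M$ is of first order. The statement is therefore sensitive to all higher loop corrections. Two consequences are derived in App.~\ref{app:disc}. First, for suitable $N_\tau$ and $V\le\exp(c\rho^{1/20})$, equal-time CL averages match the exact Gibbs state of $\hat H$ to within $\exp(-c\rho^{1/20})$. Second, the Euler scheme computes a local observable to accuracy $\varepsilon\ge\e^{-\ell}$ with
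\begin{align}
\mathcal O\big(\Lambda(\ell+\Lambda)\,\Omega\ln\Omega\big)\ \text{operations}\,,\qquad\Lambda=1+\ell^2/(\rho\varepsilon^2)\,.
\label{eq:cost}
\end{align}
For $\ell\sim\ln(\Omega/\varepsilon)$ this is linear in $VN_\tau$ up to logarithms, and it does not grow with the density. The cost estimated in Ref.~\cite{HG} scales as $VN_\tau^2$.

The rest of this section proves the theorem. The positive constants $C,c$ may change from line to line and depend only on the fixed parameters. We always take $\ell$ large and use
\begin{align}
k=\ell^2\,,\qquad\delta=\ell^{-9/8}\,,\qquad\sigma=\ell^{-8}\,,\qquad\epsilon=\ell^{-11}\,.
\end{align}
For a power series $f=\sum_\alpha f_\alpha z^\alpha$ we use the submultiplicative norm $\|f\|_r=\sum_\alpha|f_\alpha|r^{|\alpha|}$.

\subsection{Propagator and vertices -- dependence on the lattice size}

The action depends on the phase only through its differences $\nabla\chi$ along bonds. We collect the relevant variables in $\xi=Du=(w,\bar w,\nabla\chi)$. Component $i$ is given the weight $\kappa_i=1/N_\tau$ if it belongs to $w$ or $\bar w$, and $\kappa_i=1$ if it belongs to a bond. Up to a constant,
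\begin{align}
\mathcal S&=\sum_{t,x}\big[\bar w_{t+1,x}(w_{t+1,x}-w_{t,x})+h_{t,x}\big]-\frac1\rho\Big[\sum_x\ln(1+s_x)+\sum_{t,x}\ln\frac{1+\{\nu\}\lambda Y_{t,x}}{(1+\lambda Y_{t,x})^{\{\nu\}}}\Big]\,,\label{eq:Sxi}\\
h_{t,x}&=\big[(1+\bar w_{t+1,x})(1+w_{t,x})-Y_{t,x}\big]+\big[Y_{t,x}-1-b^{-1}\ln(1+b(Y_{t,x}-1))\big]\,,\nonumber\\
Y_{t,x}&=(1+\bar w_{t+1,x})\Big\{1+w_{t,x}+aJ\sum_{x'\sim x}\big[\e^{\chi_{x'}-\chi_x}(1+w_{t,x'})-1-w_{t,x}\big]\Big\}\,.\nonumber
\end{align}
Each $h_{t,x}$, and each term of the last sum in Eq.~\eqref{eq:Sxi}, involves a bounded number of neighboring variables and has norm at most $Ca$ at a fixed small radius. The terms of degree one and two in the first sum add up to Eq.~\eqref{eq:A}. Let $\mathcal U(\xi)$ be the sum of all other terms, so that $\mathcal S=\frac12u\cdot Au+\mathcal U(Du)$. A variable $w$ or $\bar w$ occurs in $\mathcal O(1)$ of the terms of size $a$, and a bond variable in $\mathcal O(N_\tau)$ of them. Moreover $\partial s_x/\partial w_{t,x}=1/(2N_\tau)$. Hence
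\begin{align}
\partial\mathcal U/\partial\xi_i=\kappa_i\mathcal F_i(\xi)\,,\qquad\|\mathcal F_i\|_r\le C(r^2+\rho^{-1})\quad\text{for }r\le c\,.
\label{eq:force}
\end{align}

The propagator of these variables is $G=DKD^T$. Although the spectrum is gapless, App.~\ref{app:kernel} shows that
\begin{align}
\sum_j|\Sigma_{ij}|^2\le C\ell\,,\qquad|G_{ij}|\le C\ell\,,\qquad\sum_j|G_{ij}|\kappa_j\le C\ell\,,\qquad\|\kappa^{1/2}D\Sigma\|_{2\to2}\le C\,.
\label{eq:kernel}
\end{align}
On functions of $\xi$, the generator \eqref{eq:gen} becomes
\begin{align}
\mathcal Lf=-\sum_i\big[\xi_i+(G\kappa\mathcal F)_i\big]\partial_if+\rho^{-1}\sum_{i,j}G_{ij}\,\partial_i\partial_jf\,.
\label{eq:Lxi}
\end{align}

\subsection{Absence of runaways}
\label{sec:stab}

Let $\Pi$ project each component of a vector onto the disc of radius $\sigma$ about $0$. As a device for the proof, we study the process in which $\mathcal F(\xi)$ is replaced by $\mathcal F(\Pi\xi)$. It coincides with the process \eqref{eq:CL} as long as $\|\xi\|_\infty\le\sigma$. It can be written as $u=\Sigma y$, where
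\begin{align}
\dd y=-[y+\Phi(y)]\,\dd\vartheta+\sqrt{2/\rho}\;\dd Z\,,\qquad\Phi(y)=(D\Sigma)^T\kappa\,\mathcal F(\Pi D\Sigma y)\,.
\end{align}

For $\|\xi\|_\infty\le\sigma$, Eq.~\eqref{eq:force} and $\rho^{-1}\le\sigma^2$ give $|\mathcal F_i|\le C\sigma^2$ and $\sum_j|\partial_j\mathcal F_i|\le\|\mathcal F_i\|_{2\sigma}/\sigma\le C\sigma$. The matrix $\kappa_i\partial_j\mathcal F_i$ is symmetric, so by Schur's test $\partial_j\mathcal F_i$ also has norm at most $C\sigma$ on $\ell^2$ with weights $\kappa$. By Eq.~\eqref{eq:kernel}, $\Phi$ has Euclidean Lipschitz constant $C\sigma\le1/2$, and $|\Phi|\le C\sqrt V$.

Two solutions driven by the same noise thus approach each other as $\e^{-\vartheta/2}$. Consequently there is a unique stationary solution $y_{\rm st}$, and the solution started at $0$ obeys
\begin{align}
\mathbb E|y(\vartheta)-y_{\rm st}(\vartheta)|\le C\sqrt\Omega\;\e^{-\vartheta/2}\,.
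\label{eq:mix}
\end{align}
Likewise, shifting $\dd Z$ by $q(\vartheta)\dd\vartheta$ changes $y(\vartheta)$ by at most
\begin{align}
\sqrt{2/\rho}\int^\vartheta\e^{-(\vartheta-\vartheta')/2}\,|q(\vartheta')|\,\dd\vartheta'\le\sqrt{2/\rho}\;\|q\|_{L^2}\,.
\label{eq:response}
\end{align}
We use Gaussian concentration \cite{Ledoux} in the following form. If a complex functional of the noise changes by at most $\Gamma\|q\|_{L^2}$ under every such shift, then it deviates from its mean by more than $2\Gamma z$ with probability at most $4\e^{-z^2}$.

The next estimates hold for both solutions. Each $\chi_x$ is a linear function of $y$ of norm at most $C\sqrt\ell$. Its mean vanishes, by translation invariance and $\sum_x\chi_x=0$. Since $\rho\sigma^2/\ell\ge\ell^3$, at any fixed time
\begin{align}
\mathbb P(|\chi_x|>\sigma/4)\le\e^{-c\ell^3}\,.
\label{eq:chi}
\end{align}
Let $\xi^0$ and $\chi^0$ belong to the Ornstein-Uhlenbeck process obtained by dropping $\Phi$. Their components are centered Gaussians of variance at most $C\ell/\rho$. By the maximal inequality for Gaussian martingales, each exceeds $\sigma/4$ during a given unit time interval with probability at most $\e^{-c\ell^3}$. Duhamel's formula gives the deterministic bounds
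\begin{align}
\|\xi-\xi^0\|_\infty\le\sup\|G\kappa\mathcal F(\Pi\xi)\|_\infty\le C\ell\sigma^2\,,\qquad|\partial_\vartheta(\chi_x-\chi^0_x)|\le C\sqrt{\ell V}\,.
\label{eq:duhamel}
\end{align}

Now take a union bound over all components, all unit intervals up to time $\e^{\ell^2}$ and, in Eq.~\eqref{eq:chi}, a time grid of spacing $\e^{-\ell}$. Between grid points, $\chi-\chi^0$ changes by less than $\sigma/4$. With probability at least $1-\e^{-\ell^2}$, all $|\xi_i|$ and $|\chi_x|$ therefore stay below $\sigma$ up to time $\e^{\ell^2}$. For the solution started at $0$ we call this event $\mathcal G$. On it the projection never acts, which proves (i).

Let $\evc\cdot$ be the stationary average at one time, conditioned on $\|\xi\|_\infty,\|\chi\|_\infty\le\sigma$. This condition fails with probability at most $\e^{-c\ell^3}$. Let $f$ be a monomial in $\xi$ of degree below $k$. Stationarity gives $\mathbb E\,\tilde{\mathcal L}f=0$, where $\tilde{\mathcal L}$ is the operator \eqref{eq:Lxi} with the projection inserted. By Eq.~\eqref{eq:duhamel}, $\mathbb E|\xi_i|^{2k}\le1$, so H\"older's inequality gives $\mathbb E|\tilde{\mathcal L}f|^2\le Ck^2$. Applying the Cauchy-Schwarz inequality on the exceptional set, we obtain
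\begin{align}
|\evc{\mathcal Lf}|\le\e^{-c\ell^3}\le\delta^k\,.
\label{eq:SDCL}
\end{align}
Finally, $\evc{\chi_x}=0$, and $|\evc{\xi_i}|\le C\ell\sigma^2$ by Eq.~\eqref{eq:duhamel}. A first-order Taylor expansion of any invariant monomial of rank at most $2k$ then gives
\begin{align}
|\evc M-1|\le C(k\ell\sigma^2+k^2\sigma^2)\le\epsilon/4\,.
\label{eq:CLnear}
\end{align}

\subsection{Fluctuations in the exact path integral}
\label{sec:LY}

We make the provisional assumption
\begin{align}
|\ev M-1|\le\epsilon\quad\text{for all invariant monomials of rank at most }2k\,.
\label{eq:H}
\end{align}
It will be removed in Sect.~\ref{sec:boot}. Fix a space-time point $o$, and put $R=\bar\phi_o\phi_o$ as well as $\zeta_v=\phi_v-\phi_o$ and $\bar\zeta_v=\bar\phi_v-\bar\phi_o$ for $v\ne o$. For multi-indices $\alpha,\gamma$, an \emph{elementary product} of order $n=|\alpha|+|\gamma|+l$ is
\begin{align}
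B=\phi_o^\#\,\zeta^\alpha\bar\zeta^\gamma(R-1)^l\,,
\end{align}
where $\phi_o^\#$ is the power of either $\phi_o$ or $\bar\phi_o$ that makes $B$ invariant. Multiplying out and using Eq.~\eqref{eq:H} would only give $|\ev B|\le2^n\epsilon$ for $n\ge1$. We show that in fact
\begin{align}
|\ev B|\le\delta^n\quad\text{for all elementary products of rank at most }2k\,.
\label{eq:moments}
\end{align}

Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. Lieb and Sokal \cite[Prop.~2.2]{LiebSokal} proved that if $\sum_ip_i(z')q_i(z)$ is stable in the variables $(z',z)$, then $\sum_ip_i(\partial_z)q_i(z)$ is stable or identically zero. By Hurwitz's theorem, setting a variable to zero also gives a stable or zero polynomial. The Gaussian integral is a combination of these two operations, because
\begin{align}
\int\frac{\dd^2z}\pi\,\e^{-|z|^2}z^{*i}z^j=\partial_z^iz^j\big|_{z=0}\,.
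\end{align}
Thus integrating out a pair $(\bar\phi_v,\phi_v)$ turns a stable polynomial into a stable or zero one. Monomials are stable. So is the polynomial part of $W$, since $P$ has non-negative entries and a product of two numbers in the open right half-plane is never in $(-\infty,0]$.

\subsubsection{Field differences}

Let $M'$ be a monomial with $j\ge1$ more factors $\bar\phi$ than $\phi$, and at most $2k$ factors $\bar\phi$. The polynomial $\ev{M'\prod_v(1+z_v\phi_v/N)^N}$ is stable or zero, and U(1) symmetry makes it homogeneous of degree $j$ in $z$. Letting $N\to\infty$ shows that $\ev{M'(\sum_vz_v\phi_v)^j}$ is stable. It is not zero, by Eq.~\eqref{eq:H}. Being homogeneous, it also has no zero with all $z_v$ in the upper half-plane.

Take $S=\sum_{i=1}^j\tau_i\zeta_{v_i}$ with signs $\tau_i=\pm1$. For $\alpha>0$, the real polynomial $z\mapsto\ev{M'[z(\phi_o+\alpha\sum_v\phi_v)+S]^j}$ then has only real zeros. As $\alpha\to0$ we obtain
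\begin{align}
\ev{M'(z\phi_o+S)^j}=\ev{M'\phi_o^j}\prod_{i=1}^j(z+\theta_i)\,,\qquad\theta_i\in\mathbb R\,.
\end{align}
The coefficients of $S$ sum to zero, and so do those of $S^2$. Hence Eq.~\eqref{eq:H} gives $|\ev{M'\phi_o^{j-1}S}|\le2j\epsilon$ and, for $j\ge2$, $|\ev{M'\phi_o^{j-2}S^2}|\le4j^2\epsilon$. The first two elementary symmetric functions of the $\theta_i$ thus satisfy $|e_1|\le4j^2\epsilon$ and $|e_2|\le4j^4\epsilon$, so that $\sum_i\theta_i^2=e_1^2-2e_2\le16j^4\epsilon$.

Because the $\theta_i$ are real, the inequality of arithmetic and geometric means gives $|\ev{M'S^j}|\le2(16j^3\epsilon)^{j/2}$. The average of $\tau_1\cdots\tau_jS^j$ over all signs is $j!\,\zeta_{v_1}\cdots\zeta_{v_j}$. With $j!\ge(j/\e)^j$ we conclude that
\begin{align}
|\ev{M'\zeta_{v_1}\cdots\zeta_{v_j}}|\le2\big(4\e\sqrt{j\epsilon}\big)^j\,.
\label{eq:diff}
\end{align}
The same holds with $\phi$ and $\bar\phi$ exchanged.

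\subsubsection{Modulus of the field}

Let $M'$ be an invariant monomial of rank at most $2k-l$, with $l\ge2$. Integrate $M'W$ over all fields except those at $o$. The result is $\e^{-\rho R}Q(R)$, where the polynomial $Q$ has non-negative coefficients and $Q(\bar\phi_o\phi_o)$ is stable. Every number outside $(-\infty,0]$ is the square of a number in the right half-plane, so all zeros of $Q$ lie in $(-\infty,0]$. After normalization, $\e^{-\rho R}Q(R)$ is therefore a log-concave probability density on $R>0$.

By Eq.~\eqref{eq:H}, the mean of $(R-1)^2$ under this density is at most $8\epsilon$. Borell's lemma \cite{Borell,Ledoux} states that $(\mathbb E|X|^l)^{1/l}\le Cl\,(\mathbb EX^2)^{1/2}$ for every real random variable $X$ with a log-concave density, where $C$ is an absolute constant. Hence
\begin{align}
|\ev{M'(R-1)^l}|\le2\big(Cl\sqrt\epsilon\big)^l\,.
\label{eq:rad}
\end{align}
For $l=1$ this follows directly from Eq.~\eqref{eq:H}.

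In an elementary product of order $n\ge1$, one of $|\alpha|$, $|\gamma|$ and $l$ is at least $n/3$. We keep this group of factors, expand the others into at most $2^n$ monomials, and apply Eq.~\eqref{eq:diff} or \eqref{eq:rad}. This gives $|\ev B|\le2^{n+1}(Ck\sqrt\epsilon)^{n/3}\le(C\ell^{-7/6})^n\le\delta^n$, which is Eq.~\eqref{eq:moments}.

\subsubsection{Truncated expectation values}

The variables $\xi$ are not polynomials in the fields, so we need an average for power series. An invariant function that is holomorphic near $\phi=\bar\phi=1$ is a power series in
\begin{align}
X=(\bar\phi_o\zeta_v,\ \phi_o\bar\zeta_v,\ R-1)\,.
\end{align}
The monomial in $X$ with exponents $(\alpha,\gamma,l)$ equals $R^{\min(|\alpha|,|\gamma|)}B$. Expanding $R=1+(R-1)$ gives $B$ plus elementary products of higher order. Every such function $f$ is therefore, in a unique way, a linear combination of elementary products of order below $k$, plus terms of degree at least $k$ in $X$. We define $\evt f$ as the exact expectation value of this linear combination.

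By Eq.~\eqref{eq:moments}, $|\evt f|\le(2\delta)^n$ for a monomial of degree $n$ in $X$. Let $\|f\|_X$ be the norm of $f$ as a series in $X$, at a small fixed radius $r_0$. Then
\begin{align}
|\evt f|\le(C\delta)^n\|f\|_X\quad\text{if $f$ has no terms of degree below $n$}\,.
\label{eq:tr1}
\end{align}
Substituting $\phi_v=\phi_o+\zeta_v$, $\bar\phi_v=\bar\phi_o+\bar\zeta_v$ and $R=1+(R-1)$ writes an invariant monomial of rank $m$ as a sum of at most $8^m$ elementary products of rank at most $m$. If $f$ is an invariant polynomial of rank at most $2k$, and $|f|_1$ is the sum of the moduli of its coefficients, it follows that
\begin{align}
|\evt f-\ev f|\le(64\delta)^k|f|_1\,.
\label{eq:tr2}
\end{align}
In App.~\ref{app:SD} we verify that the $\xi_i$ and $\chi'_x=\chi_x-V^{-1}\sum_{x'}\chi_{x'}$ are series in $X$ without constant term and of norm at most $1/2$. There we also deduce from Eq.~\eqref{eq:tr2} that, for every monomial $f$ in $\xi$ of degree below $k$,
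\begin{align}
|\evt{\mathcal Lf}|\le(C\delta)^k\,.
\label{eq:SDtr}
\end{align}

\subsection{Comparison of CL and exact averages}
\label{sec:boot}

\subsubsection{Local fluctuations}

Put $[f]=\evt f-\evc f$, still assuming Eq.~\eqref{eq:H}. Then $[1]=0$. By Eq.~\eqref{eq:tr1} and $\sigma\le\delta$,
\begin{align}
|[f]|\le(C\delta)^n\quad\text{for every monomial of degree $n$ in }(\xi,\chi')\,.
\label{eq:apriori}
\end{align}
Let $r=c_1/\ell$, and let $\mathcal N$ be the supremum of $r^{-n}|[f]|$ over all $n$ and all monomials $f$ in $\xi$ of degree $n$. It is finite because $C\delta\le r$, and $|[f]|\le\mathcal N\|f\|_r$ for any series in $\xi$.

For a monomial of degree $1\le n<k$, the first term of Eq.~\eqref{eq:Lxi} is $-nf$. Equations \eqref{eq:force}, \eqref{eq:kernel}, \eqref{eq:SDCL} and \eqref{eq:SDtr} therefore give
\begin{align}
|[f]|\le(C\delta)^k+C\ell\Big(r+\frac1{\rho r}+\frac k{\rho r^2}\Big)r^n\mathcal N\le(C\delta)^k+\tfrac12r^n\mathcal N\,,
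\end{align}
once the constant $c_1$ is chosen small enough. For $n\ge k$ we use Eq.~\eqref{eq:apriori}. Together these yield $\mathcal N\le(C\delta/r)^k+\mathcal N/2$, that is,
\begin{align}
\mathcal N\le(C\ell^{-1/8})^k\,.
\label{eq:unique}
\end{align}

\subsubsection{Correlations at arbitrary distance}

An invariant monomial $M$ of rank at most $2k$ is a product of at most $4k$ factors $\e^{\chi'}(1+w)$ or $\e^{-\chi'}(1+\bar w)$. As a series in $(w,\bar w,\chi')$ it satisfies $\|M\|_{1/\ell}\le\e^{8\ell}$. The moduli of its coefficients of degree $n$ thus sum to at most $\e^{8\ell}\ell^n$.

For $n\ge\ell$ we apply Eq.~\eqref{eq:apriori}. For $n<\ell$ we write $\chi'_x$ as an average of sums of at most $dL\le d\e^\ell$ bond variables, and apply Eq.~\eqref{eq:unique}. The resulting factor $(d\e^\ell)^\ell$ is at most $C^k$, which is the reason for choosing $k=\ell^2$. Including Eq.~\eqref{eq:tr2}, we find
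\begin{align}
|\ev M-\evc M|\le(64\delta)^k+\e^{8\ell}\Big[\ell\,(\ell d\e^\ell)^\ell\mathcal N+\sum_{n\ge\ell}(C\ell^{-1/8})^n\Big]\le\e^{-3\ell}\,.
\label{eq:compare}
\end{align}

\subsubsection{Continuity in the coupling}

Keep $L$, $N_\tau$ and $\ell$ fixed, and vary $g$ so that $\rho$ runs over $[\ell^{20},\infty)$. Let $\Xi(\rho)$ be the maximum of $|\ev M-1|$ over the finitely many invariant monomials of rank at most $2k$. It is continuous, since $F$ is continuous in $\nu$, also at integers. It tends to zero as $\rho\to\infty$, by Laplace's method on the fixed lattice (App.~\ref{app:laplace}). No uniformity in the lattice size is needed for this step.

If $\Xi(\rho)\le\epsilon$, then Eqs.~\eqref{eq:CLnear} and \eqref{eq:compare} give $\Xi(\rho)\le\epsilon/2$. So $\Xi$ takes no value in $(\epsilon/2,\epsilon]$, and by continuity $\Xi\le\epsilon/2$ on the whole half-line. Hence Eqs.~\eqref{eq:H} and \eqref{eq:compare} hold throughout the regime \eqref{eq:regime}.

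\subsubsection{Bias and statistical error}

For $M$ of rank at most $m_0$, let $\tilde M$ be obtained by applying $\Pi$ to $w$, $\bar w$ and $\chi$ in Eq.~\eqref{eq:coord}. It equals $M$ on $\mathcal G$, it is bounded by $C$, and its Lipschitz constant as a function of $y$ is at most $C\sqrt\ell$. For $\vartheta\ge6\ell$, Eqs.~\eqref{eq:mix} and \eqref{eq:compare} give, for the projected process,
\begin{align}
|\mathbb E\tilde M(\vartheta)-\ev M|\le C\sqrt\ell\,\e^{-5\ell/2}+\e^{-c\ell^3}+\e^{-3\ell}\le\tfrac12\e^{-2\ell}\,.
\end{align}
Conditioning on $\mathcal G$ changes the mean by at most $C\e^{-\ell^2}$, which proves (ii). By Eq.~\eqref{eq:response} and Young's inequality, a shift $q$ of the noise changes the time average of $\tilde M$ by at most $C\sqrt{\ell/(\rho\Theta)}\,\|q\|_{L^2}$. Gaussian concentration gives (iii). \hfill$\square$

%=====================================================================
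\section{Conclusion and Outlook}

We have proved that a CL process evaluates the coherent-state path integral of a dilute, gapless Bose gas with an error beyond all orders in the coupling. For the condensed regime, this replaces the numerical evidence of Ref.~\cite{HG} and the linear stability of Ref.~\cite{Kiely} by bounds on the full nonlinear process and on its distance from the exact quantum averages. Equation \eqref{eq:H} confirms that the field is coherent across the whole box. Our volumes are finite, so this is compatible with the absence of long-range order in $d=2$. Condensation in the thermodynamic limit, addressed for hard spheres in Ref.~\cite{OpenAI}, is neither used nor claimed.

The theorem has definite limits. It concerns the process defined by Eqs.~\eqref{eq:W}--\eqref{eq:noise}, which differs from the one simulated in Ref.~\cite{HG}. The bias is shown to be small, and we do not claim that it vanishes. The exponent $20$ is not optimized and $\ell_0$ has not been computed, so the result is asymptotic and does not certify a run at a given moderate density such as $\rho=5$. Since $\beta J$ and $\beta\mu$ are fixed as $g\to0$, the critical region and the shift of the transition temperature are not covered.

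Translation invariance was used for the propagator bounds and for the mean of the phase, and both would need new arguments in a trap. For several components, or with complex hopping as in rotating gases, the weight need not be stable. A substitute for the moment bound \eqref{eq:moments} would be the main step toward those systems.

%=====================================================================
\appendix

\section{Bounds on the Bogoliubov kernel}
\label{app:kernel}

In this appendix we prove Eq.~\eqref{eq:kernel}. We use the following fact. If a function on the Brillouin zone and its derivatives up to order $d+1$ are bounded by $\Gamma$, then its Fourier coefficients have absolute sum at most $C\Gamma$. By periodization, the same holds for the corresponding convolution kernel on the finite lattice.

\emph{Non-static modes.} For $\omega\ne0$ put $\varpi=|1-\e^{\ii\omega}|\ge4/N_\tau$. In Eq.~\eqref{eq:K} we have $\mathcal Q\ge\varpi^2/4$. The matrix entries and their $p$-derivatives are at most $C\varpi$, and the $p$-derivatives of $\mathcal Q$ are at most $C\varpi^2$. So $K$ and its derivatives are bounded by $C/\varpi$, and the non-static part of $K$ obeys
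\begin{align}
\sup_t\sum_x|K^{\rm ns}(t,x)|\le\frac C{N_\tau}\sum_{\omega\ne0}\frac1\varpi\le C\ln N_\tau\,.
\label{eq:ns}
\end{align}

\emph{Static modes.} Taking the components $(u\pm\bar u)/2$ of Eq.~\eqref{eq:K} at $\omega=0$ gives
\begin{align}
K_{ss}=\frac{2-baE_p}{4(aE_p+2bP)}\,,\quad K_{s\chi}=-\frac{b(1+P)}{4(aE_p+2bP)}\,,\quad K_{\chi\chi}=-\frac{2aE_p+b(1+P)^2}{4aE_p(aE_p+2bP)}\,.
\end{align}
The first formula also holds at $p=0$, where the other two are annihilated by the gradient in $D$. Since $aE_p+2bP\ge a\mu/2$, the functions $aK_{ss}$, $K_{s\chi}$ and $aE_pK_{\chi\chi}$ have uniformly bounded derivatives.

The field $w$ is the non-static part of $u$ plus $s$, and static modes enter position space with a factor $1/N_\tau=a/\beta$. The static parts of $G$ are therefore kernels of bounded absolute sum, except that the bond-bond part is also convolved with $\nabla(-\Delta)^{-1}\nabla^T=\int_0^\infty\nabla\e^{\tau\Delta}\nabla^T\dd\tau$.

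The heat kernel is a product of one-dimensional kernels, each unimodal on the ring. The absolute sum of its gradient is thus at most $4L^{-1}\sum_{p_1\ne0}\e^{-4\tau\sin^2(p_1/2)}\le C(1+\tau)^{-1/2}\e^{-c\tau/L^2}$. Splitting $\e^{\tau\Delta}$ into two equal factors and integrating over $\tau$ bounds the absolute sum of $\nabla(-\Delta)^{-1}\nabla^T$ by $C\ln L$. Together with Eq.~\eqref{eq:ns}, this proves $\sum_j|G_{ij}|\kappa_j\le C\ell$.

\emph{Noise.} The same bounds show that $\|\tilde K\|_{2\to2}\le C$. For $d\ge2$ it follows that
\begin{align}
\sum_j|\Sigma_{ij}|^2\le\frac C\Omega\sum_{\omega,p}\|\mathsf N(\omega,p)\|^2\le C\Big(\ln N_\tau+\frac1V\sum_{p\ne0}\frac1{E_p}\Big)\le C\ell\,.
\end{align}
The rows of $D$ have absolute sum at most $2$, so $|G_{ij}|\le C\ell$ by the Cauchy-Schwarz inequality. Finally, $\kappa^{1/2}D\mathsf N$ is bounded mode by mode. Its squared norm is at most $C/(N_\tau\varpi)$ on non-static modes and $C/(N_\tau a)$ on static ones. This gives the last bound in Eq.~\eqref{eq:kernel}.

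\section{Schwinger-Dyson equations for the truncated average}
\label{app:SD}

Invariant functions can be evaluated at $\phi_o=1$. There $\bar\phi_o=R$, $\phi_v=1+\bar\phi_o\zeta_v/R$ and $\bar\phi_v=R+\phi_o\bar\zeta_v$. Every field is thus a series in $X$ that differs from $1$ by at most $Cr_0$ in norm. Averaging over $t$ or $x$ preserves this bound. By Eq.~\eqref{eq:coord}, $\chi_x=\frac12\ln(\sum_t\phi_{t,x}/\sum_t\bar\phi_{t,x})$, $w=\e^{-\chi}\phi-1$ and $\bar w=\e^{\chi}\bar\phi-1$. Hence $\xi_i$, $\chi'_x$ and $Y_{t,x}-1$ vanish at $X=0$ and have norm at most $Cr_0$. We fix $r_0$ such that $Cr_0\le1/2$.

In the rest of this appendix, $\phi_v$ stands for any of the $2\Omega$ variables $\phi,\bar\phi$. Define
\begin{align}
\mathcal D_vf=W^{-1}\frac{\partial}{\partial\phi_v}(\phi_vfW)\,.
\end{align}
This operator preserves invariance and lowers the smallest degree in $X$ by at most one. Let $q_v$ be the product of $(1+\lambda Y)(1+\{\nu\}\lambda Y)$ over the at most $2d+1$ variables $Y$ that contain $\phi_v$. Then $\|1/q_v\|_X\le C$. Also, $q_v\phi_v\,\partial\ln W/\partial\phi_v$ is an invariant polynomial of rank at most $4d+3$, with $|\cdot|_1\le C\rho$ because $\nu\lambda\le2\rho$.

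Given a series $f$, let $\tilde f$ be the Taylor polynomial in $X$ of $f/q_v$ up to degree $k$. It satisfies $|\tilde f|_1\le C^k\|f\|_X$. The series $\mathcal D_v(f-q_v\tilde f)$ starts at degree $k$ or higher, so its truncated average vanishes. The remaining term $\mathcal D_v(q_v\tilde f)$ is an invariant polynomial of rank at most $2k$, with $|\cdot|_1\le\rho C^k\|f\|_X$. Its exact average is the integral of a total derivative of a polynomial times a Gaussian, and so is zero. Equation \eqref{eq:tr2} now gives
\begin{align}
|\evt{\mathcal D_vf}|\le\rho\,(C\delta)^k\|f\|_X\,.
\label{eq:Dv}
\end{align}

By Eq.~\eqref{eq:gen}, $\mathcal Lf$ is the divergence of the vector field $\rho^{-1}K\nabla f$ with respect to the holomorphic volume form $\e^{-\rho\mathcal S}\dd u=W\,\dd\phi\,\dd\bar\phi$. Computing this divergence in the coordinates $\phi_v$ gives
\begin{align}
\mathcal Lf=\sum_v\mathcal D_vf_v\,,\qquad f_v=\frac1\rho\sum_{i,j}\frac{\partial\ln\phi_v}{\partial u_i}K_{ij}\frac{\partial f}{\partial u_j}\,.
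\end{align}
Since $\ln\phi_v$ is $\chi+\ln(1+w)$ or $-\chi+\ln(1+\bar w)$, its derivatives are invariant and have norm at most $C$. If $f$ is a monomial in $\xi$ of degree below $k$, then $\|\partial f/\partial u_j\|_X\le Ck$. Also $|K_{ij}|\le C\ell$. Thus $\sum_v\|f_v\|_X\le Ck\ell\,\Omega^3/\rho\le C^k/\rho$, and Eq.~\eqref{eq:Dv} proves Eq.~\eqref{eq:SDtr}.

\section{Weak-coupling limit on a fixed lattice}
\label{app:laplace}

Write $W=W_1^{\lfloor\nu\rfloor}W_2$, where $W_1=\prod_{t,x}\e^{-b|\phi|^2}(1+\lambda Y)$ does not depend on $g$. The factor $W_2$ is polynomially bounded, continuous, and positive at $\phi=1$, all uniformly in $\{\nu\}$.

Let $\varrho$ be the space-time average of $|\phi|^2$. The Cauchy-Schwarz inequality gives $\sum|Y|\le\Omega\varrho$. Hence $|W_1|\le[\e^{-b\varrho}(1+\lambda\varrho)]^\Omega$, and the right-hand side is maximal only at $\varrho=1$. Equality at this maximum requires $Y=1$ everywhere. This forces $\phi_{t+1}=P\phi_t$ and $\|P\phi_t\|=\|\phi_t\|$, so $\phi$ is a constant of unit modulus.

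On the integration contour, $u=\alpha+\ii\gamma$ and $\bar u=u^*$ with real $\alpha,\gamma$. Equation \eqref{eq:A} gives
\begin{align}
\mathrm{Re}\,(u\cdot Au)=\sum_t\Big[\|u_{t+1}-Pu_t\|^2+\|u_t\|^2-\|Pu_t\|^2+b\|\alpha_{t+1}+P\alpha_t\|^2-b\|\gamma_{t+1}-P\gamma_t\|^2\Big]\,.
\end{align}
Since $0<b<1$, this is positive unless $\alpha=0$ and $\gamma$ is constant, which is the global phase. We integrate out that phase and rescale the remaining deviations by $\rho^{-1/2}$. By dominated convergence, the numerator and denominator of $\ev M$, divided by a common prefactor, tend to the same complex Gaussian integral. It is nonzero because its quadratic form has positive definite real part. Thus $\ev M\to1$ as $\rho\to\infty$.

\section{Discretization errors}
\label{app:disc}

\subsection{Imaginary time}

The transfer operator is $\hat T=\prod_xf(\hat n_x)\,\hat P$, where $f(n)=F^{(n)}(0)$ and $\hat P$ is the second quantization of $(1+\lambda)P$. Direct differentiation gives $\ln f(n)=-n(n-1)/(2\nu)+\mathcal O(n^3/\nu^2)$ for $n\le\nu/2$. Since $F$ has at most $\nu+1$ zeros, all negative, and $F(0)=F'(0)=1$, Maclaurin's inequality gives $0\le f(n)\le\exp[-n(n-1)/(2\nu+2)]$ for all $n$.

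Let $M$ be an equal-time monomial of rank $m\le m_0$, and $\hat M$ the corresponding operator. The $N$-particle sector has dimension at most $2^{N+V}$. On it, $\|\hat M\|\le[(N+m)/\rho]^m$, and both $\hat T^{N_\tau}$ and $\e^{-\beta\hat H}$ have norm at most $\exp(CN-cgN^2/V)$. For a large constant $C_1$, the sectors $N>C_1\rho V$ therefore contribute at most $\e^{-\rho V}$ to each trace, while the vacuum contributes $1$ to each partition function.

On the remaining sectors, the kinetic, chemical-potential and interaction terms have norm at most $C\rho V^2$. If $N_\tau\ge C\rho^2V^4$, we thus have $\hat T=\e^{-a\hat H/2}(1+\hat E)\,\e^{-a\hat H/2}$ there, with $\|\hat E\|\le Ca^2\rho^2V^4$. H\"older's inequality for Schatten norms gives $\|\hat T^{N_\tau}-\e^{-\beta\hat H}\|_1\le[(1+\|\hat E\|)^{N_\tau}-1]\,\mathrm{Tr}\,\e^{-\beta\hat H}$ on these sectors. Altogether,
\begin{align}
\Big|\ev M-\frac{\mathrm{Tr}\,\hat M\e^{-\beta\hat H}}{\mathrm{Tr}\,\e^{-\beta\hat H}}\Big|\le CV^m\Big(\frac{\rho^2V^4}{N_\tau}+\e^{-\rho V}\Big)\,.
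\end{align}
This bound is crude, but the theorem allows very large $N_\tau$. Choose $\ell=\lfloor(\mu/2g)^{1/20}\rfloor$, $N_\tau=\lceil\e^{\ell/2}\rceil$ and $V\le\e^{c\ell}$ with small $c$. Then Eq.~\eqref{eq:regime} holds, and the total bias with respect to the Gibbs state is at most $\e^{-\ell/4}$.

\subsection{Langevin time}

Let $\xi^h_j$ be the Euler approximation to the projected process, with step $h\le1$ and the same noise. As in Eq.~\eqref{eq:duhamel}, it differs by at most $C\ell\sigma^2$ from a Gaussian sequence of variance at most $C\ell/\rho$. Except with probability $\e^{-\ell^2}$, the projection therefore does not act during the first $\e^{\ell^2}$ steps.

In the supremum norm, the nonlinear drift $G\kappa\mathcal F(\Pi\xi)$ has Lipschitz constant $C\ell\sigma\le1/2$ and is at most $C\ell/\rho$ at $\xi=0$. The maximum of $C\Omega$ Gaussians of variance $C\ell/\rho$ has mean at most $C\ell/\sqrt\rho$. It follows that $\mathbb E\|\xi\|_\infty\le C\ell/\sqrt\rho$, and that $\mathbb E\|\xi(\vartheta)-\xi(\vartheta')\|_\infty\le C\ell\sqrt{h/\rho}$ for $|\vartheta-\vartheta'|\le h$. The error $\mathcal E_j=\mathbb E\|\xi_j^h-\xi(jh)\|_\infty$ then satisfies
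\begin{align}
\mathcal E_{j+1}\le(1-h/2)\,\mathcal E_j+Ch\ell\sqrt{h/\rho}\,,\qquad\text{so that}\qquad\mathcal E_j\le C\ell\sqrt{h/\rho}\,.
\end{align}

If the points of $M$ lie within a bounded spatial distance, $M$ is a function of a bounded number of the $\xi_i$, and $M(\Pi\xi)$ has a bounded Lipschitz constant. By part (iii) of the theorem and Markov's inequality, the average over the Euler steps after time $6\ell$ has, with probability at least $0.9$, an error of at most $\e^{-2\ell}+C\ell\rho^{-1/2}(\Theta^{-1/2}+h^{1/2})$. Accuracy $\varepsilon\ge\e^{-\ell}$ is reached with $h=c/\Lambda$ and $\Theta=C\Lambda$. This takes $\mathcal O(\Lambda(\ell+\Lambda))$ steps, fewer than $\e^{\ell^2}$. Each step costs $\mathcal O(\Omega\ln\Omega)$ arithmetic operations with fast Fourier transforms, which proves Eq.~\eqref{eq:cost}.

%=====================================================================
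\end{document}
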